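# Light gauginos and higgsinos from universal scalar masses in Yukawa-unified SO(10) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** With unified top, bottom and tau Yukawa couplings, light gauginos have so far been reconciled with radiative electroweak breaking by soft terms that break SO(10) or by negative squared soft masses. We show that neither is necessary. One SO(10)-invariant non-holomorphic trilinear coupling of the light families splits the Higgs masses in the required direction during the running. For realistic unified couplings this works with all scalar masses equal, and the gaugino masses and the supersymmetric correction to the b-quark mass can be arbitrarily small. Raising the common Higgs mass makes $\mu$ arbitrarily small as well. With heavier light families, solutions exist for every perturbative Yukawa coupling. The results are proved from the one-loop equations, with hypercharge and the tau Yukawa coupling kept exactly.

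---

In a supersymmetric grand unified theory with equal third-family Yukawa couplings, electroweak breaking hinges on the low-energy difference $\Delta=m_{H_1}^2-m_{H_2}^2$, which has to be positive. With universal soft terms the gaugino mass $M_{1/2}$ raises $\Delta$ and the scalar mass $m_0$ lowers it. The gauginos must then be heavy, and the correction $\delta m_b$ to the bottom mass is large [1,2].

Matalliotakis and Nilles [3] found numerically that $m_{H_2}=0.8\,m_{H_1}$ at the unification scale $M_X$ permits light gauginos and small $\delta m_b$. In their solutions $\mu$ stayed large, and a common Higgs mass different from $m_0$ did not help. Olechowski and Pokorski [4] identified non-universal patterns that also allow small $\mu$. Later work used D-terms [5], a direct Higgs splitting [6], neutrino effects combined with other splittings [7], or non-universal trilinear and gaugino masses [8]. All these boundary conditions break SO(10).

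Two kinds of SO(10)-invariant solutions are known to us. Those of Antusch, Hohl and Susič [9] have heavy gauginos and comparatively light extra Higgs bosons. Those of Higgs mediation [10] start from large negative squared Higgs soft masses and have large $\mu$.

Here we obtain light gauginos, and also light higgsinos, from SO(10)-invariant soft terms with positive squared masses. The usual obstacle is that the right-handed neutrinos decouple while the charged sleptons keep lowering $m_{H_1}^2$. The operator $\mathbf{16}\,\mathbf{16}\,\mathbf{10}^*$ couples the charged sleptons to the other doublet, so the same decoupling now lowers $m_{H_2}^2$.

The operator itself is not new. Its renormalization is due to Jack and Jones [11], whose large-$\tan\beta$ solution keeps the third family only and drops the tau coupling. Light-family couplings of this type were used for radiative fermion masses in [12]. Non-holomorphic terms have also been included in scans of Yukawa-unified Pati–Salam and gauge-mediated models [13]. We are not aware that they have been shown to replace the Higgs splitting. The usual equations can be solved by iteration [14]; we use differential inequalities instead.

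We work with the MSSM between $M_X$ and a common sparticle scale $M_S$. Right-handed neutrinos decouple at $M_X$ unless stated otherwise, and light-family Yukawa couplings are neglected. We require:

i) Exact gauge unification, $g_i(M_X)=g_G$, with one-loop running of all parameters.

ii) Exact Yukawa unification, $h_t=h_b=h_\tau=h_G$ at $M_X$.

iii) Radiative breaking of the tree-level potential at $M_S$. Up to terms of order $M_Z^2$ and $1/\tan^2\beta$ one has $m_A^2=\Delta$ and $|\mu|^2=-m_{H_2}^2$, and $B$ is chosen to fix $\tan\beta$. We call the breaking *proper* if $\Delta>0$, $m_{H_2}^2<0$ and all squared sfermion masses are positive.

At $M_X$ both Higgs doublets have soft mass $m_{10}$, the third family has $m_{16}$, and the two light families have $m_\ell$. The parameters $M_{1/2}$ and $A_0$ are universal. We add

$$-\mathcal L=\sum_{i,j=1,2}C_{ij}\left(H_1^*Q_i\bar U_j+H_2^*Q_i\bar D_j+H_2^*L_i\bar E_j\right)+h.c.\tag{1}$$

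For symmetric $C$ this is, up to irrelevant signs, the MSSM part of the invariant $C_{ij}\mathbf{16}_i\mathbf{16}_j\mathbf{10}^*$.

We put $t=\ln(M_X^2/Q^2)$ and $u=g_G^2t/16\pi^2$, with values $T$ and $u_T$ at $M_S$. We assume $u_T\le1/5$, which holds for $M_S$ above about 500 GeV. For $M_{1/2}=A_0=0$ we prove three statements.

**Case I** – No new coupling. For every $h_G>0$,
$$\Delta=-c_0\,(2m_{16}^2+m_{10}^2),\qquad 0<c_0\le 1/5 .$$
Positive squared masses therefore never give proper breaking.

**Case II** – Any perturbative Yukawa coupling, $h_G\le 8g_G$. There is an open set of $C$ and of positive $m_{10}^2,m_{16}^2,m_\ell^2$ with proper breaking. If the right-handed neutrinos of the light families survive down to $M_S$, the same holds with an ordinary trilinear $a_{ij}\mathbf{16}_i\mathbf{16}_j\mathbf{10}$ in place of (1).

**Case III** – Universal masses. Let $u_T=1/6$, $h_G^2\le\frac35g_G^2$ and $m_{16}=m_\ell=m_0$. Take $C_{ij}=C_0\delta_{ij}$, with $|C_0|\simeq1.1\,g_Gm_0$ fixed by eq. (13) below. Then there is an $m_*^2$ between $2.77\,m_0^2$ and $3.72\,m_0^2$ such that every $0\le m_{10}^2<m_*^2$ gives proper breaking, with
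$$m_A>0.1\,m_0,\qquad \tfrac12(m_*^2-m_{10}^2)\le|\mu|^2\le m_*^2-m_{10}^2 .\tag{2}$$

Case III is our main result. It contains the fully universal point $m_{10}=m_0$, and it reaches $\mu\to0$ with degenerate Higgs doublets. Its couplings are realistic. The choice $u_T=1/6$ means $\alpha_3(M_S)=2\alpha_G$, that is $M_S\sim10$ TeV, and the example point of [9] has $h_G^2/g_G^2\simeq0.48$. The sign in Case I is familiar from numerical work [1,4]. We need a stronger version, valid at every intermediate scale.

The low-energy parameters depend continuously on the boundary values, so the solutions persist for all sufficiently small $M_{1/2}$ and $A_0$. The gluino and chargino contributions to $\delta m_b$ are proportional to $\mu M_{\tilde g}\tan\beta/m_{\tilde q}^2$ and $\mu A_t\tan\beta/m_{\tilde q}^2$ [1,2]. They can thus be made arbitrarily small, and of either sign.

We begin with the evolution equations. A prime denotes $d/dt$, and $\int$ runs over $[0,t]$ or $[0,T]$ according to context. Let $Y_a=h_a^2/16\pi^2$, $Y_0=Y_a(0)$ and $n_a=\int Y_a$. The Yukawa equations are equivalent to

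$$Y_t=Y_0E_te^{-6n_t-n_b},\quad Y_b=Y_0E_be^{-n_t-6n_b-n_\tau},\quad Y_\tau=Y_0E_\tau e^{-3n_b-4n_\tau}.\tag{3}$$

With $\zeta=1+33u/5$, the gauge factors are
$$E_H=(1+u)^3\zeta^{1/11},\quad E_t=E_H(1-3u)^{-16/9}\zeta^{4/99},\quad E_b=E_t\zeta^{-2/33},\quad E_\tau=E_H\zeta^{2/11}.$$
We also define
$$Z_1=e^{3n_b+n_\tau},\qquad Z_2=e^{3n_t},\qquad R=\frac{Z_1}{Z_2}-1,\qquad \rho=\frac{3E_b+E_\tau}{E_t}-3 .$$

The function $\rho$ decreases from 1 at $u=0$ to $0.07$ at $u=1/5$, so it is positive. Moreover
$$\rho E_t/E_H=\zeta^{2/11}-3(1-3u)^{-16/9}\psi,\qquad \psi=\zeta^{4/99}-\zeta^{-2/99},$$
is concave in $u$. This follows from $\psi,\psi_u\ge0$ and $\psi_{uu}\ge-7\psi_u$, since the logarithmic derivative of $(1-3u)^{-16/9}$ is at least $16/3$. Its slope at $u=0$ vanishes, and hence $\rho E_t\le E_H$.

The couplings (1) run multiplicatively, with [11,15]
$$16\pi^2\frac{d\ln C_{u,d,e}}{d\ln Q}=\Big\{3h_b^2+h_\tau^2-\tfrac{16}3g_3^2-\tfrac4{15}g_1^2,\ \ 3h_t^2-\tfrac{16}3g_3^2+\tfrac2{15}g_1^2,\ \ 3h_t^2-\tfrac65g_1^2\Big\}.$$
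They enter the mass equations as ordinary trilinears do, with the two Higgs doublets exchanged. They therefore add $-f_i$ to $(m_{H_i}^2)'$, where

$$f_1=\frac{3\gamma}{Z_1},\qquad f_2=\frac{(3+\rho)\gamma}{Z_2},\qquad \gamma=\frac{{\rm Tr}\,C^\dagger C}{16\pi^2}\frac{E_t}{E_H}.\tag{4}$$

They also generate the hypercharge trace $S={\rm Tr}\,ym^2$, which vanishes at $M_X$. With $a_1=g_1^2/16\pi^2$ it obeys $S'=-\frac{33}5a_1S-2(f_2-f_1)$, and it adds $-\frac35y_ia_1S$ to $(m_i^2)'$. We remove it by writing $m_i^2=w_i+y_i\xi$. Integration gives

$$\xi(T)=\int\chi\,(f_2-f_1),\qquad \chi=\frac2{11}\Big(1-\frac{\zeta(t)}{\zeta(T)}\Big)\le0.104 .\tag{5}$$

Then $\Delta=w_1-w_2-\xi$. The sums $\Sigma_t=w_Q+w_U+w_2$, $\Sigma_b=w_Q+w_D+w_1$ and $\Sigma_\tau=w_L+w_E+w_1$ do not feel $\xi$. With $I_a=\int Y_a\Sigma_a$ and $F_i=\int f_i$, the Higgs and third-family masses are

$$\begin{gathered}w_1=m_{10}^2-3I_b-I_\tau-F_1,\qquad w_2=m_{10}^2-3I_t-F_2,\\ w_{Q,U,D,L,E}=m_{16}^2-\{I_t+I_b,\ 2I_t,\ 2I_b,\ I_\tau,\ 2I_\tau\}.\end{gathered}\tag{6}$$

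With $\Sigma_0=2m_{16}^2+m_{10}^2$ and $\sigma_i=\Sigma_0-F_i$, the equations close:

$$I_t'=Y_t(\sigma_2-6I_t-I_b),\quad I_b'=Y_b(\sigma_1-I_t-6I_b-I_\tau),\quad I_\tau'=Y_\tau(\sigma_1-3I_b-4I_\tau).\tag{7}$$

Our first step is to show that, for every $Y_0$,

$$\tfrac23Y_t\le Y_b\le Y_t,\qquad Y_\tau\le\tfrac76Y_t .\tag{8}$$

The quantity $\lambda=\ln(Y_t/Y_b)$ obeys $\lambda'=\frac25a_1+Y_\tau-5(Y_t-Y_b)$. This is positive at $\lambda=0$, so $\lambda\ge0$. Put $\tilde\lambda=\lambda-\frac2{33}\ln\zeta$ and consider the region $Y_\tau\le\frac76Y_t$, $e^{-\tilde\lambda}\ge\frac{23}{30}$. In it $Y_b/Y_t\ge0.95\cdot\frac{23}{30}>\frac23$. On its first boundary $(\ln Y_\tau/Y_t)'\le6Y_t-2Y_b-4Y_\tau<0$. On its second $\tilde\lambda'=Y_\tau-5(Y_t-Y_b)<0$. The flow starts inside and cannot leave, which proves (8).

In particular $3Y_t+Y_b-3Y_\tau>0$. Both exponentials in the following consequence of (3) are therefore at least one:
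$$Z_1'=Y_tZ_2\Big[3\frac{E_b}{E_t}e^{2(n_t-n_b)}+\frac{E_\tau}{E_t}e^{3n_t+n_b-3n_\tau}\Big]\ge Z_2'+\rho Y_tZ_2 .$$
It follows that, for $t>0$,

$$1<1+R\le e^{n_\tau},\qquad \nu\equiv3Y_b+Y_\tau-3Y_t\ge Y_t\frac{\rho-3R}{1+R}>-3RY_t .\tag{9}$$

We next find how $\Delta$ responds to a source acting at any scale. Let a dot denote $-d/dt$. Define functions $x_a$ by $x_a(T)=0$ and
$$\dot x_t=Y_t(3-6x_t+x_b),\quad \dot x_b=Y_b(3+x_t-6x_b-3x_\tau),\quad \dot x_\tau=Y_\tau(1-x_b-4x_\tau).$$
Put $p_1=1-x_b-x_\tau$, $p_2=1-x_t$ and $c=p_2-p_1$. By (6) and (7),
$$(w_1-w_2+x_t\Sigma_t-x_b\Sigma_b-x_\tau\Sigma_\tau)'=p_2f_2-p_1f_1 .$$
We thus have the exact formula

$$\Delta=-c(0)\,\Sigma_0+\int(p_2f_2-p_1f_1)-\xi .\tag{10}$$

The $x_a$ stay in the polytope $0\le x_\tau\le x_b\le x_t\le\frac35$, $x_\tau\le\frac15$, because the flow does not point outward on any face. This is immediate on $x_\tau=0$, $x_\tau=\frac15$ and $x_t=\frac35$. On the other two faces (8) gives
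$$\begin{aligned}x_t=x_b=x:&\quad \dot x_t-\dot x_b=(Y_t-Y_b)(3-5x)+3Y_bx_\tau\ge0,\\ x_b=x_\tau=x:&\quad \dot x_b-\dot x_\tau\ge Y_b\big[3-8x-\tfrac74(1-5x)\big]>0 .\end{aligned}$$
Hence $p_2\ge\frac25$ and $c\le x_\tau\le\frac15$.

The inequality on which everything rests is

$$G\equiv c+\tfrac12p_2R>0\qquad\text{for all }0\le t\le T .\tag{11}$$

To prove it let $\kappa=Y_t+6Y_b+Y_\tau$. Comparing the coefficients of each $Y_a$ gives the identity
$$\dot c+\kappa c=\nu p_2+2(Y_t-Y_b)x_t+(Y_t+3Y_b-3Y_\tau)x_\tau .$$
The last two terms sum to at least $(3Y_t+Y_b-3Y_\tau)x_\tau\ge0$. We also have $\dot R=-\nu(1+R)$ and $\dot p_2\ge-3Y_tp_2$. By (8) and (9),
$$\dot G+\kappa G\ge\tfrac12p_2\big[\nu+R(Y_t+3Y_b)\big]\ge\tfrac12p_2\,(\nu+3RY_t)\ge0 .$$
Since $G(T)=R(T)/2>0$, eq. (11) follows. At $t=0$ it says $c(0)>0$, and (10) then proves Case I.

We turn to Case II, in units $m_{16}=1$. From (4), $f_2-f_1=\rho\gamma/Z_2+Rf_1$. Together with (11) this gives
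$$p_2f_2-p_1f_1=p_2(f_2-f_1)+cf_1\ge\tfrac12p_2(f_2-f_1)\ge\tfrac15(f_2-f_1).$$
This exceeds the hypercharge feedback (5), so the coupling (1) raises $\Delta$ at every scale and for every $h_G$. Choose $m_{10}=0$ and normalize $C$ so that $F_2(T)-F_1(T)=4.5$. Then $0<\xi<0.47$ and $\Delta>-0.4+0.9-0.47>0$.

For the other masses we use a property of the linear system (7). If its sources are non-decreasing and $0\le\sigma_1\le\sigma_2\le\frac92\sigma_1$, inspection of the six faces shows that

$$0\le I_t\le\sigma_2/6,\qquad 0\le I_b\le\sigma_1/6,\qquad 0\le I_\tau\le\sigma_1/4 .\tag{12}$$

For $h_G\le8g_G$ we have $Y_0T\le12.8$ and $E_\tau<2.2$. Hence $e^{4n_\tau}\le1+4Y_0\int E_\tau<114$, and $1\le f_2/f_1\le\frac43e^{n_\tau}<\frac92$. We may therefore apply (12) separately to the sources $(\Sigma_0,\Sigma_0)$ and $(F_1,F_2)$, and subtract. With $\Sigma_0=2$ this gives $I_t,I_b\le\frac13$, $I_\tau\le\frac12$ and $I_t\ge-F_2/6$. Consequently
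$$m_Q^2,m_D^2\ge\tfrac13,\quad m_U^2\ge\tfrac13-\tfrac23\xi,\quad m_L^2\ge\tfrac12-\tfrac12\xi,\quad m_E^2\ge\xi,\quad m_{H_2}^2\le\tfrac12(\xi-F_2).$$
All these bounds have the required sign. The mass $m_\ell$ enters none of them, so it can be taken large enough to keep the light-family squared masses positive. The breaking is then proper, and it stays so in a neighbourhood, which includes positive $m_{10}^2$.

For the ordinary trilinear with light right-handed neutrinos one has $\xi=0$ and
$$f_1=\bar\gamma\,\frac{3E_b+E_\tau}{Z_1},\qquad f_2=\bar\gamma\,\frac{3E_t+E_H}{Z_2},\qquad \bar\gamma=\frac{{\rm Tr}\,a^\dagger a}{16\pi^2}.$$
Eq. (11) implies $p_1/Z_1<p_2/Z_2$, so $p_2f_2-p_1f_1>\bar\gamma p_2(E_H-\rho E_t)/Z_2\ge0$. Thus $\Delta>0$ for large $\bar\gamma$. The bounds on $f_2/f_1$ and on the masses hold as before, and $m_E^2>0$ because $I_\tau\le\frac12(1-e^{-4n_\tau})$. This completes Case II.

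Case III needs sharper estimates. We use units $m_0=1$ and put $s=t/T$. The gauge factors take the following values.

| $s$ | 0 | 1/4 | 1/2 | 3/4 | 1 | mean over $s$ |
|---|---|---|---|---|---|---|
| $E_t$ | 1 | 1.4796 | 2.2459 | 3.5534 | 6.0023 | below 2.70 |
| $E_\tau$ | 1 | 1.2077 | 1.4328 | 1.6777 | 1.9441 | below 1.45 |
| $E_t/E_H$ | 1 | 1.2804 | 1.6975 | 2.3628 | 3.5333 | 1.821 to 1.902 |
| $\rho E_t/E_H$ | 1 | 0.9890 | 0.9495 | 0.8618 | 0.6783 | 0.909 to 0.926 |

The first three functions are convex and the last is concave, so the trapezoidal and midpoint rules bound their means as stated. We fix $C_0$ by

$$\int(3+\rho)\gamma=2.8 .\tag{13}$$

The table then gives $0.384\le\int\rho\gamma\le0.406$, $\int3\gamma\le2.416$ and $\rho\gamma\le\gamma(0)\le0.44/T$.

Since $Y_0T\le0.1$, inserting $n_b\ge\frac23n_t$ and $n_b\ge\frac47n_\tau$ into (3) yields
$$n_t\le\bar n\equiv\tfrac3{20}\ln\Big(1+\tfrac{20}3Y_0\!\int\!E_t\Big),\qquad n_\tau\le\tfrac7{40}\ln\Big(1+\tfrac{40}7\cdot0.145\Big)<0.1057 .$$
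With $\phi=\int_0^tE_t\big/\int_0^TE_t$ this gives

$$Z_2\le(1+1.8\phi)^{9/20},\qquad z\equiv Z_2(T)<1.59,\qquad \lambda\le0.045+n_\tau,\qquad Y_b\ge0.86\,Y_t .\tag{14}$$

The function $\bar n$ is convex. Indeed $\bar n''=\bar n'[(\ln E_t)'-\frac{20}3\bar n']$, the bracket starts positive, and $(\ln E_t)'$ increases. Hence $n_t\le0.155\,s$, and $2(n_t-n_b)\le0.044\,s\le\frac2{33}\ln\zeta$. By (3) this means

$$Y_bZ_1\le Y_tZ_2 .\tag{15}$$

We also need $\eta=\int Y_\tau Z_1=\int Y_0E_\tau e^{-3n_\tau}$. From $e^{3n_b}<1.59$ and (3) we get $e^{4n_\tau}\ge1+4Y_0\int E_\tau/1.59$. Therefore

$$\eta(T)\le1.59\big[(1+0.58/1.59)^{1/4}-1\big]<0.129,\qquad Z_1(T)\le z+\eta(T)<1.72 .\tag{16}$$

Finally, $f_2-f_1\le\rho\gamma+3\gamma n_\tau$, $n_\tau\le0.145\,s$ and $\chi=\frac2{21}(1-s)$, so

$$0<\xi\le\tfrac2{21}\big(0.22+\tfrac14\cdot0.145\cdot2.416\big)<0.03 .\tag{17}$$

Now choose $m_{10}^2$ so that $w_2(T)=0$. By (12), $\partial w_2(T)/\partial m_{10}^2$ lies in $[\frac12,1]$, so this value is unique and continuous in $Y_0$. We claim that $w_Q,w_U,w_D,w_L,w_E$ and $w_1$ are then positive at $T$. They are positive for $Y_0=0$. By continuity it is enough to assume that they are non-negative and deduce that they are positive.

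Under this assumption $\Sigma_a(T)\ge0$. Each $\dot\Sigma_a$ is a combination of the $\Sigma$'s and $f$'s with non-negative coefficients. The $\Sigma_a$ are therefore non-negative and non-increasing on $[0,T]$, and so are the $w_i$. Write $\hat I_a=I_a(T)$. The Higgs equations can be put in the form

$$\begin{aligned}(Z_2w_2)'&=-Z_2'\,(w_Q+w_U)-(3+\rho)\gamma,\\ (Z_1w_1)'&=-3Y_bZ_1(w_Q+w_D)-Y_\tau Z_1(w_L+w_E)-3\gamma .\end{aligned}\tag{18}$$

Consider the stops first. Eq. (18) gives $m_{10}^2=2.8+V$, where $V=\int(2-3I_t-I_b)\,dZ_2\ge0$. Both $(3+\rho)\gamma/E_t$ and $(1+1.8\phi)^{-9/20}$ decrease, so Chebyshev's integral inequality gives
$$2.8\ge F_2(T)\ge2.8\int_0^1(1+1.8\phi)^{-9/20}d\phi>2.154 .$$
Since $3\hat I_t=m_{10}^2-F_2(T)$, we obtain $V\le3\hat I_t\le V+0.646$.

The function $I_t$ is concave in $Z_2$, and $I_b$ is concave in $n_b$. With $\theta=(Z_2-1)/(z-1)$ and (14), this gives $I_t\ge\theta\hat I_t$ and $I_b\ge0.86\,\theta\hat I_b$. Hence $V\le0.59\,(2-1.5\hat I_t-0.43\hat I_b)$. Combining the bounds on $V$,

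$$3.885\,\hat I_t+0.253\,\hat I_b\le1.826,\qquad \hat I_t<0.471,\qquad 2.8\le m_{10}^2<3.72 .\tag{19}$$

For the staus, (7) gives $\hat I_\tau\le\frac14\Sigma_0(1-e^{-4n_\tau})<0.494$. In the other direction $I_\tau'\ge Y_\tau(2-3I_\tau)$, so $I_\tau\ge\frac23(1-e^{-3n_\tau})\ge1.7\,n_\tau$.

For the sbottoms, the difference $j=I_t-I_b$ obeys

$$j'=(Y_t-Y_b)\Sigma_t+Y_b\big[I_\tau-(F_2-F_1)-5j\big].\tag{20}$$

Here $F_2-F_1-I_\tau\le0.406+(2.416-1.7)\,n_\tau<0.49$. Thus $j\ge-0.098\,(1-e^{-5n_b})>-0.053$, and (19) gives $\hat I_b<0.492$. All three $\hat I_a$ are below $\frac12$, so the five sfermion quantities in (6) are positive.

It remains to bound $w_1$. Subtract the two equations (18), integrate, and drop a non-negative term by means of (15). The result is

$$Z_1(T)\,w_1(T)\ge\int\rho\gamma-\int(2-3I_\tau)\,d\eta-6\int Y_bZ_1\,j .\tag{21}$$

Since $I_\tau$ is concave in $\eta$, the second integral is at most $0.129\,(2-1.5\hat I_\tau)$.

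For the third, (20) gives $j\le\bar j\equiv\int(\lambda I_t'+Y_bI_\tau)$. By (15) the last term of (21) therefore subtracts at most $2\int\bar j\,dZ_2=2\int(z-Z_2)\,d\bar j$. From (8) and (14), $\lambda\le0.045+\frac7{18}(Z_2-1)$, and so
$$(z-Z_2)\lambda\le0.045(z-1)+\tfrac7{72}(z-1)^2<0.0605,$$
$$\int(z-Z_2)Y_b\le\tfrac13(z\ln z-z+1)<0.05 .$$
The amount subtracted is thus below $0.057+0.1\hat I_\tau$. Altogether
$$Z_1(T)\,w_1(T)>0.384-0.258-0.057+0.09\,\hat I_\tau\ge0.069 ,$$
and (16) gives $w_1(T)>0.04$. This proves the claim.

Restoring $\xi$ with (17), we find $\Delta>0.01$, $m_U^2>0.058-0.02$ and $m_L^2>0.5-0.015$. The other third-family sfermions have positive hypercharge and only gain from $\xi$. Each light-family sfermion loses at most $\int\gamma<0.81$ through (1) and $0.02$ through $\xi$, so its squared mass stays positive. At this value of $m_{10}^2$ we have $m_{H_2}^2=\xi/2$.

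Finally we lower $m_{10}^2$. By Case I this raises $\Delta$. By (12) it lowers no sfermion mass, and it lowers $m_{H_2}^2$ with a slope between $\frac12$ and 1. Thus $m_{H_2}^2$ crosses zero at some $m_*^2>2.8-0.03$, and the breaking is proper for all smaller $m_{10}^2$. This proves (2) and completes Case III.

The light gauginos and small $\delta m_b$ of [3] therefore do not require any splitting of scalar masses. Light higgsinos do not require SO(10) breaking in the soft terms either. With degenerate Higgs doublets, $\mu$ can be varied from zero to above $m_0$ at fixed small $M_{1/2}$, so the $\mu$–$M_{1/2}$ correlation is lost. The bound $m_A>0.1\,m_0$ is independent of the gaugino masses, so the light extra Higgs bosons of [9] do not follow from SO(10) invariance alone.

These are statements about one-loop running and a local minimum of the tree-level potential. We have not fitted the fermion or Higgs masses, and three further points would have to be addressed in a complete model. First, the coupling (1) is soft, but it is suppressed in the simplest hidden-sector models [11], and we have not explained its size. The second version of Case II avoids this at the price of light right-handed neutrinos.

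Second, trilinears without matching Yukawa couplings lower the potential far out along D-flat directions. The electroweak vacuum is then only metastable, and we have not computed its lifetime.

Third, the coupling induces light-quark masses of order $(2\alpha_3/3\pi)\,v\,|C|M_{\tilde g}/m_\ell^2$, with $v=174$ GeV [12]. For degenerate families this calls for very light gauginos or a cancellation. Our Higgs and third-family results depend only on ${\rm Tr}\,C^\dagger C$ and not on $m_\ell$. One may therefore place $C$ in the second family and make the light families heavier, as far as two-loop effects allow. This suppresses the induced masses and raises the tunnelling barrier without changing (2).
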